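# On orbital integrals on the tangent space of a reductive symmetric space

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $H$ be a Lie group acting on a manifold, with closed generic orbits that carry invariant measures. Integration over these orbits sends a test function to an invariant function, its orbital integral, which is in general singular. For example, let $\mathbb R^\times$ act on $\mathbb R^2$ preserving $t=xy$. Near $t=0$, the functions $\int f(s,t/s)\,ds/|s|$ are exactly the functions $\varphi_0(t)+\varphi_1(t)\log|t|$ with $\varphi_0,\varphi_1$ smooth. A basic problem of invariant analysis is to decide which functions are orbital integrals.

For the adjoint action of a real reductive group, Harish-Chandra [HC] showed that orbital integrals satisfy a boundedness condition and jump relations. Bouaziz [Bo] proved the converse, and Harinck [Ha] treated the spaces $G_{\mathbb C}/G_{\mathbb R}$.

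Suppose now that $H$ acts on the tangent space $\mathfrak q$ of a reductive symmetric space. The smooth invariant functions were described by Kamoun, and the derivations induced by invariant vector fields by Bouaziz and Kamoun (see [BK]). Orbital integrals are understood in the Riemannian case and in rank one [Te], [Fa], [Or]. For $(\mathfrak{gl}(4,\mathbb R),\mathfrak{gl}(2,\mathbb R)^2)$, Harinck and Jacquet [HJ] found their behaviour away from the nilpotent cone. I know of no description for other pairs of higher rank.

This article describes the orbital integrals of every reductive symmetric pair. They are the combinations, with smooth invariant coefficients, of finitely many explicit Gaussian integrals. We also extend the theorem of Harish-Chandra and Bouaziz to a class containing all of Sekiguchi's nice pairs [Se]. For these pairs, a growth condition and relations across the walls characterize orbital integrals. For the remaining pairs we prove that the obstruction to extending an orbital integral across the nilpotent cone is finite dimensional. I do not know whether it always vanishes.

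As in [Bo] and [BK], the proof is by descent. The new difficulty is that radial parts no longer have constant coefficients, so Taylor series on Cartan subspaces are unavailable. We replace them by asymptotic expansions, obtained from differential equations as for matrix coefficients [CM], and we cross the nilpotent cone by a Fourier transform. Products of polynomials and Gaussians were used by Xue [X] to approximate smooth transfer. Li, Xiao and Yu [LXY] combined them with the moment map to prove that complex symmetric pairs are regular. Lemma 3.1(ii) is an argument of the same kind.

## 2. Statement of the main results

Let $\mathfrak g=\mathfrak h\oplus\mathfrak q$ be a real reductive Lie algebra, decomposed under an involution $\sigma$. Let $H_{\mathbb C}$ be the group of inner automorphisms of $\mathfrak g_{\mathbb C}$ commuting with $\sigma$, and let $H$ be any open subgroup of its group of real points. Write $\mathfrak q=\mathfrak c\oplus\mathfrak s$, with $\mathfrak c$ central and $\mathfrak s\subset[\mathfrak g,\mathfrak g]$. Fix a Cartan involution $\theta$ commuting with $\sigma$. Fix also a symmetric form $\kappa$, invariant under $\mathfrak g$ and $\sigma$, such that $\|x\|^2=-\kappa(x,\theta x)$ is positive definite.

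The algebra $\mathcal P=\mathbb C[\mathfrak q]^H$ does not depend on $H$. It is freely generated by real homogeneous polynomials $P_1,\dots,P_\ell$, where $\ell$ is the rank [KR]. Put $P=(P_1,\dots,P_\ell)$ and $\mathcal N=P^{-1}(0)$. There are finitely many conjugacy classes of Cartan subspaces, and $P$ is proper on each of them. The closure of $H\cdot x$ contains the semisimple part of $x$.

Let $\Phi\in\mathcal P$ extend the product of the indivisible restricted roots. Then $\mathfrak q_{\rm reg}=\{\Phi\neq0\}$, and up to a nonzero constant [BK, §8],
$$\Phi=\det\big(\kappa(\nabla P_i,\nabla P_j)\big).\tag{1}$$

A regular orbit is open and closed in a fibre of $P$, and we give it the measure $dx/dP$. The *orbital integral* of a Schwartz function $f$ is
$$Jf(x)=\int_{H\cdot x}f,\qquad x\in\mathfrak q_{\rm reg}.$$
Thus $\int_{\mathfrak q}f\varphi\,dx=\int_{\mathfrak q_{\rm reg}/H}(Jf)\,\varphi\,dP$ for bounded invariant $\varphi$.

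An invariant open set $\mathcal U$ is *completely invariant* if it contains the semisimple parts of its elements. A subset of $\mathcal U$ is *bounded modulo $H$* if it lies in $H\cdot C$ for a compact $C\subset\mathcal U$.

Let $K=H^\theta$, a compact group. Consider the ideal of $\mathbb C[\mathfrak q]$ generated by the $P_i$ and the coordinates of $[x,\theta x]$. By Lemma 3.1 below, finitely many homogeneous $K$-invariant polynomials $p_1,\dots,p_m$ span $\mathbb C[\mathfrak q]^K$ modulo this ideal. Put
$$\gamma(x)=e^{-\|x\|^2},\qquad B_i=J(p_i\gamma).$$

**Theorem 2.1.** *For every reductive symmetric pair and every completely invariant open set $\mathcal U$, the functions $Jf$ with $f\in C_c^\infty(\mathcal U)$ are exactly the sums*
$$\varphi_1B_1+\dots+\varphi_mB_m,$$
*where the $\varphi_i\in C^\infty(\mathcal U)^H$ have supports bounded modulo $H$.*

Let $\mathcal D$ be the algebra of $H_{\mathbb C}$-invariant differential operators with polynomial coefficients, and $\mathcal Z$ the subalgebra of those with constant coefficients. For $D\in\mathcal D$, the transpose $D^t$ acts on $\mathcal P$ as a differential operator in the variables $P_i$. Let $D_*$ be the transpose of that operator for the measure $dP$. Then
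$$J(Df)=D_*Jf.$$
The operators $D_*$ form an algebra $\mathcal R$, opposite to the algebra of radial parts.

For semisimple $a\in\mathfrak q$, a superscript $a$ refers to the centralizer pair. Call $a$ *semiregular* if $\mathfrak s^a$ has rank one. In that case let $(n_+,n_-)$ be the signature of $Q(y)=\kappa(y,y)$ on $\mathfrak s^a$. Put $\rho=(n_++n_-)/2-1$ and
$$\eta(t)=\begin{cases}t_+^{\rho}&\text{if $n_-$ is even},\\ t_-^{\rho}&\text{if $n_-$ is odd and $n_+$ is even},\\ t^{\rho}\log|t|&\text{if both are odd}.\end{cases}$$
Here $t_\pm^\rho$ is $|t|^\rho$ for $\pm t>0$ and $0$ otherwise. For small $t\ne0$, the set $a+Q^{-1}(t)$ consists of at most two $H^a$-orbits. Given an invariant function $F$, let $F_a^+(t)$ be the sum of its values on these orbits. When there are two orbits, let $F_a^-(t)$ be the difference of the values.

Let $m_\alpha$ denote the multiplicities of the restricted roots. We consider the following hypothesis.

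**(S)** Each irreducible component of the restricted root system either satisfies $m_\alpha+m_{2\alpha}\le2$ for all $\alpha$, or is reduced with all $m_\alpha$ even.

The first alternative defines the nice pairs. These include the group case and all real forms of the pairs of maximal rank and of $(\mathfrak{gl}_{2n},\mathfrak{gl}_n\times\mathfrak{gl}_n)$.

**Theorem 2.2.** *Let $F$ be a smooth invariant function on $\mathcal U_{\rm reg}$. If $F=Jf$ with $f\in C_c^\infty(\mathcal U)$, then:*

- **(I1)** *$F$ vanishes outside a set bounded modulo $H$.*
- **(I2)** *There is $N$ such that, for every $u\in\mathcal Z$, the function $|\Phi|^Nu_*F$ is bounded near each point of $\mathcal U$.*
- **(I3)** *At each semiregular $a\in\mathcal U$, one has $F_a^+=\varphi_0+\eta\varphi_1$ with $\varphi_0,\varphi_1$ smooth near $t=0$. On each side where it is defined, $F_a^-$ extends smoothly to $t=0$.*

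*Conversely, if (S) holds, these conditions imply that $F=Jf$ for some $f\in C_c^\infty(\mathcal U)$.*

**Theorem 2.3.** *Consider any pair with $\mathfrak c=0$ and $\ell\ge2$. Take the space of functions on $\mathfrak q_{\rm reg}$ that satisfy (I2) and are locally orbital integrals on $\mathfrak q\setminus\mathcal N$. Those that are locally orbital integrals on all of $\mathfrak q$ form a subspace of finite codimension.*

Here $F$ is *locally an orbital integral* on $\mathcal U$ if every semisimple point of $\mathcal U$ has a completely invariant neighbourhood on which $F=Jf$ for some $f\in C_c^\infty(\mathfrak q)$. We write $\mathcal I(\mathcal U)$ for the space of these functions. It is a module over $C^\infty(\mathcal U)^H$ and over $\mathcal R$.

Theorem 2.1 is proved in Section 7, Theorem 2.3 in Section 8, and Theorem 2.2 in Section 9.

## 3. Invariant differential operators

Let $E$ be the Euler field. An operator $D$ has *degree* $k$ if $[E,D]=kD$. Let $L_A$ be the vector field defined by $A\in\mathfrak h$. Let $\mathcal D_0\subset\mathcal D$ consist of the sums $\sum D_kL_{A_k}$ for which $\sum D_k\otimes A_k$ is invariant. Since $\mathfrak h$ is unimodular, such a sum equals $\sum L_{A_k}D_k$. Hence every $D\in\mathcal D_0$ kills invariant distributions and satisfies $D_*=0$.

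**Lemma 3.1.** (i) *There are finitely many homogeneous $d_j\in\mathcal D$ such that $\mathcal D=\sum_j\mathcal P\,d_j\,\mathcal Z+\mathcal D_0$.*

(ii) *The polynomials $p_1,\dots,p_m$ exist, and $J(\mathbb C[\mathfrak q]\gamma)=\sum_i\mathcal PB_i$.*

*Proof.* Let $G_{\mathbb C}$ be the adjoint group, and let $\Sigma$ be $\langle\sigma\rangle$ or $\langle\sigma,\theta\rangle$. Let $X,Y$ be commuting nilpotent elements of $\mathfrak g_{\mathbb C}$ that are eigenvectors of $\Sigma$. They lie in the nilradical of a Borel subalgebra, so $(X,Y)$ is in the null cone of $G_{\mathbb C}$ on $V=\mathfrak g_{\mathbb C}^2$. Twist the action of $\Sigma$ on the two summands so that it fixes $(X,Y)$. By Luna's theorem [Lu2], applied to $G_{\mathbb C}\rtimes\Sigma$, the map $V^\Sigma/\!/G_{\mathbb C}^\Sigma\to V/\!/G_{\mathbb C}$ is finite. So $(X,Y)$ is in the null cone of $G_{\mathbb C}^\Sigma$.

(i) Filter $\mathcal D$ by total degree in the coordinates and derivations. Then $\operatorname{gr}(\mathcal D/\mathcal D_0)$ is a quotient of
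$$\big(\mathbb C[\mathfrak q\times\mathfrak q]/([X,Y])\big)^{H_{\mathbb C}}.$$
By the first paragraph, the functions $P_i(X)$ and $P_i(Y)$ have a single common zero on the spectrum of this graded algebra. It is therefore finite over the subalgebra they generate. Lift bihomogeneous module generators to $\mathcal D$.

(ii) If $x\in\mathfrak q_{\mathbb C}$ is nilpotent and $[x,\theta x]=0$, the first paragraph applies to $x\pm\theta x$. Thus all $K$-invariants without constant term vanish at $x$. This gives the existence of the $p_i$.

The integral $J(p\gamma)$ depends only on the $K$-average of $p$, and $J$ is $\mathcal P$-linear. Moreover,
$$0=J\big(L_A(p\gamma)\big)=J\big((L_Ap\pm2\kappa(A,[x,\theta x])\,p)\gamma\big).$$
The assertion follows by induction on the degree of $p$. ∎

Let $\mathcal Z_{\ge n}$ and $\mathcal P_{\ge n}$ be the ideals spanned by the homogeneous elements of order, respectively degree, at least $n$. The lemma has two consequences.

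First, $\mathcal D/(\mathcal D\mathcal Z_{\ge n}+\mathcal D_0)$ is a finite graded $\mathcal P$-module, so its part of degree zero is finite dimensional. Hence there is a nonzero polynomial $b_n$ with
$$b_n(E)\in\mathcal D\mathcal Z_{\ge n}+\mathcal D_0,\qquad b_n(-E-\dim\mathfrak q)\in\mathcal D\mathcal P_{\ge n}+\mathcal D_0.\tag{2}$$
The second relation is the Fourier transform of the first.

Second, let $\mathcal Z'\subset\mathcal Z$ be an ideal of finite codimension. Choose generators $e_1=1,e_2,\dots,e_k$ of the $\mathcal P$-module $\mathcal D/(\mathcal D\mathcal Z'+\mathcal D_0)$. Let $T$ be an invariant distribution killed by $\mathcal Z'$, and put $Y=(e_jT)_j$. Expressing the operators $\nabla P_i\circ e_j$ in the generators and using (1), we get
$$\Phi\,dY=AY\quad\text{on }\mathfrak q_{\rm reg},\tag{3}$$
where $A$ is a matrix of polynomial 1-forms. A system of the same form holds for $Y=(e_{j*}F)_j$ if $F$ is an invariant function on $\mathfrak q_{\rm reg}$ killed by $\mathcal Z'_*$. Since $\mathfrak q_{\rm reg}$ has finitely many components, such functions $F$ form a finite dimensional space.

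Fix $N\ge1/2$. Let $\mathcal M(\mathcal U)$ be the space of smooth invariant functions on $\mathcal U_{\rm reg}$ for which all the seminorms
$$\sup_{C\cap\mathfrak q_{\rm reg}}|\Phi|^N|D_*F|\qquad(D\in\mathcal D,\ C\subset\mathcal U\text{ compact})$$
are finite. By (1), these seminorms control all derivatives on compact subsets of $\mathcal U_{\rm reg}$. So $\mathcal M(\mathcal U)$ is a Fréchet space, on which $\mathcal R$ acts continuously. Multiplication by a smooth function of $P$ is also continuous. This follows from Leibniz's formula, because iterated commutators of $D_*$ with the $P_i$ lie in $\mathcal R$.

**Lemma 3.2.** *The map $J:\mathcal S(\mathfrak q)\to\mathcal M(\mathfrak q)$ is continuous. In particular, $\mathcal I(\mathcal U)\subset\mathcal M(\mathcal U)$.*

*Proof.* The measure $dx/dP$ is the Euclidean volume on the fibre divided by $\|dP_1\wedge\dots\wedge dP_\ell\|$. By (1), this norm is at least a constant times $|\Phi|^{1/2}$. The fibres are algebraic of bounded degree, so their volumes in a ball of radius $R$ are uniformly $O(R^{\dim\mathfrak q-\ell})$. Therefore $|\Phi|^{1/2}|Jf|$ is bounded by a Schwartz seminorm of $f$. Apply this to each $Df$. ∎

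## 4. Asymptotic expansions

Put $F_r(x)=F(rx)$. With $\beta=\dim\mathfrak q-\sum\deg P_i$, we have
$$J(f_r)=r^{-\beta}(Jf)_r,\qquad E_*=E-\beta.$$

**Proposition 4.1.** *There are continuous projections $\pi_\lambda$ $(\lambda\in\mathbb C)$ of $\mathcal M(\mathfrak q)$ onto the generalized eigenspaces of $E$. They have finite rank, and only finitely many are nonzero in any left half-plane. For every $F$,*
$$F_r\sim\sum_\lambda(\pi_\lambda F)_r\qquad(r\to0)$$
*is an asymptotic expansion in $\mathcal M(\mathfrak q)$.*

*Proof.* If $D$ has degree $k$, then $D_*(F_r)=r^{-k}(D_*F)_r$. By Lemma 3.1(i), the topology of $\mathcal M(\mathfrak q)$ is defined by the operators $d_ju$ with $u\in\mathcal Z$ homogeneous, and their degrees are bounded above. So there is $s_0$ such that the maps $F\mapsto r^{s_0}F_r$, $0<r\le1$, are equicontinuous.

By (2), $b_n(E_*)=\sum D_{j*}u_{j*}$, with $u_j\in\mathcal Z$ homogeneous of order $n_j\ge n$. Hence
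$$b_n(r\partial_r-\beta)F_r=\sum_j r^{n_j}D_{j*}\big((u_{j*}F)_r\big)=O(r^{n-s_0}).$$
Choose $s\le n-s_0$ different from the real parts of the exponents of this equation, and integrate one linear factor at a time. If $v=O(r^s)$, the equation $(r\partial_r-\lambda)w=v$ has a solution $w=O(r^s)$. It is given by $r^\lambda\int_0^r t^{-\lambda-1}v(t)\,dt$ if $\operatorname{Re}\lambda<s$, and by the same integral taken from $1$ otherwise.

It follows that, up to $O(r^s)$, $F_r$ is a finite sum of terms $r^\lambda(\log r)^kF_{\lambda,k}$ with $\operatorname{Re}\lambda<s$ and $b_n(\lambda-\beta)=0$. The coefficients are unique and depend continuously on $F$. Since $(F_r)_t=F_{rt}$, the terms with exponent $\lambda$ add up to $(\pi_\lambda F)_r$, where $\pi_\lambda F=F_{\lambda,0}$.

Uniqueness also gives $\pi_{\lambda+k}D_*=D_*\pi_\lambda$ for $D$ of degree $k$. Equicontinuity gives $\pi_\lambda=0$ for $\operatorname{Re}\lambda<-s_0$. So the image of $\pi_\lambda$ is killed by some $\mathcal Z_{\ge n}$, and it is finite dimensional by (3). ∎

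The function $\pi_\lambda F$ depends only on the germ of $F$ at $0$. By uniqueness of expansions, every closed subspace stable under dilations is stable under the $\pi_\lambda$.

## 5. The method of descent

Let $a\in\mathcal U$ be semisimple. The group $H^a$ acts on $\mathfrak q^a$ through a group of the kind allowed in Section 2. There are arbitrarily small completely invariant neighbourhoods $\mathcal V$ of $a$ in $\mathfrak q^a$ for which $H\times_{H^a}\mathcal V$ maps diffeomorphically onto a completely invariant open set $\mathcal W\subset\mathcal U$. There are also invariant smooth functions supported in $\mathcal W$ and equal to $1$ near $a$ (see [BK, §4] and [Lu3]).

Invariant partitions of unity therefore exist, and
$$J(C_c^\infty(\mathcal U))=\{F\in\mathcal I(\mathcal U):F\text{ satisfies (I1)}\}.\tag{4}$$
If $a$ is central, every completely invariant neighbourhood of $a$ contains the inverse image under $P$ of a neighbourhood of $P(a)$. In that case the cutoffs can be taken to be functions of $P$.

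**Proposition 5.1.** *For small $\mathcal V$, an invariant function $F$ lies in $\mathcal I(\mathcal W)$ if and only if its restriction lies in $\mathcal I^a(\mathcal V)$. Restriction maps $\mathcal M(\mathcal W)$ continuously into $\mathcal M^a(\mathcal V)$.*

*Proof.* The quotient $\Phi/\Phi^a$ is a polynomial that does not vanish at $a$. Also $P|_{\mathfrak q^a}=\psi\circ P^a$, with $\psi$ étale at $P^a(a)$. Lebesgue measure on $\mathcal W$ is locally the product of an invariant measure on $H/H^a$ and $j(y)\,dy$, where $j$ is smooth, positive and invariant.

Suppose that $f$ is supported over an open subset of $H/H^a$ that has a section $s$. Then $Jf=J^af^a$ on $\mathcal V_{\rm reg}$, where
$$f^a(y)=j(y)\,|\det d\psi(P^a(y))|^{-1}\int f(s(z)y)\,dz.$$
Every element of $C_c^\infty(\mathcal V)$ is of this form. This proves the first assertion.

By Luna's étale slice theorem [Lu1], there is $\Psi\in\mathcal P^a$ with $\Psi(a)\ne0$ such that $\mathcal P'=\mathcal P^a[1/\Psi]$ is étale over $\mathcal P$ and
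$$H_{\mathbb C}\times_{H_{\mathbb C}^a}\{\Psi\ne0\}\simeq\mathfrak q_{\mathbb C}\times_{\operatorname{Spec}\mathcal P}\operatorname{Spec}\mathcal P'.$$
The invariant differential operators on this variety thus form $\mathcal P'\otimes_{\mathcal P}\mathcal D$. Every element of $\mathcal D^a$ defines one, acting along the fibres of the left side. So its radial part is a $\mathcal P'$-combination of radial parts of elements of $\mathcal D$.

Transposition for $dP$ and transposition for $dP^a$ differ by conjugation by a unit of $\mathcal P'$. Leibniz's formula now gives $\mathcal R^a\subset\mathcal P'\mathcal R$, which proves the second assertion. ∎

**Lemma 5.2.** *A function satisfying (I2) belongs to $\mathcal M(\mathcal U)$ when $N$ is chosen large enough.*

*Proof.* By the slices above, local boundedness of an invariant function can be tested on Cartan subspaces $\mathfrak a$. Take $L=\sum_i\partial(P_i)^{2n_i}$, homogeneous of order larger than the orders of all the $d_j$. On $\mathfrak a_{\rm reg}$, the operator $L_*$ has the constant elliptic principal symbol $\sum_iP_i^{2n_i}|_{\mathfrak a}$. Its other coefficients, and those of the $d_{j*}$, are polynomials divided by powers of $\Phi$.

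Work on the ball about $x$ of radius $\varepsilon|\Phi(x)|^k$, with $k$ large and $\varepsilon$ small. After rescaling, the interior $L^p$ estimates give
$$|d_{j*}G(x)|\le C|\Phi(x)|^{-k'}\sup\big(|G|+|L_*G|\big),$$
where the supremum is over the ball and $k'$ is independent of $G$. Apply this to $G=u_*F$ and use Lemma 3.1(i). ∎

## 6. Orbital integrals with a prescribed expansion

When $\mathfrak c=0$, put
$$\mathcal G_\lambda=\pi_\lambda\mathcal I(\mathfrak q),\qquad\mathcal G=\bigoplus_\lambda\mathcal G_\lambda.$$
This is a graded torsion-free $\mathcal P$-module.

**Lemma 6.1.** *The module $\mathcal G$ is finitely generated. Every element of $\prod_\lambda\mathcal G_\lambda$ is the expansion of $Jf$ for some $f\in C_c^\infty(\mathfrak q)$.*

*Proof.* A linear form $\mu$ on $\mathcal G_\lambda$ gives an invariant distribution $\mu\circ\pi_\lambda\circ J$ supported in $\mathcal N$. It is a generalized eigenvector of $E$, and its eigenvalue determines $\lambda$. Bases of the spaces $\mathcal G_\lambda^*$ therefore give linearly independent distributions. They remain independent near $0$, because every nilpotent orbit has $0$ in its closure.

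By (2), those combinations of these distributions that are killed by $\mathcal P_{\ge n}$ involve only finitely many $\lambda$. Taking $n=1$ shows that $\mathcal G/\mathcal P_{\ge1}\mathcal G$ is finite dimensional. Since the exponents are bounded below, $\mathcal G$ is finitely generated.

A combination of order at most $k$ near $0$ is killed by any product of $k+1$ of the $P_i$. This holds near $0$, and hence everywhere by invariance. Such combinations thus form a finite dimensional space.

We now use Eidelheit's theorem [MV, 26.27]. It says that independent continuous linear forms on a Fréchet space take arbitrary prescribed values, provided each continuous seminorm dominates only a finite dimensional part of their span. Apply it to the smooth functions supported in the unit ball. ∎

Call a family $(v_j)$ in a Fréchet space *rapidly decreasing*, for weights $w_j\to\infty$, if $w_j^nv_j\to0$ for every $n$. Such families lift through continuous surjections of Fréchet spaces. Indeed, choose $n_j\to\infty$ so slowly that $w_j^{n_j}v_j\to0$, and lift this null family by the open mapping theorem.

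**Lemma 6.2.** *Let $\Omega\subset\mathbb R^\ell$ be open, $L\subset\Omega$ compact, and $\mathcal U=P^{-1}(\Omega)$. Suppose that $\mathcal I(\mathcal U)$ is closed in $\mathcal M(\mathcal U)$. Then there is a compact $C\subset\mathcal U$ with the following property. Every rapidly decreasing family in $\mathcal I(\mathcal U)$ supported in $P^{-1}(L)$ is the image of a rapidly decreasing family of smooth functions supported in $C$.*

*Proof.* Take $\chi_0\in C_c^\infty(\Omega)$ equal to $1$ on $L$. Choose $C$ so that $H\cdot\operatorname{int}C$ contains the support of $\chi_0\circ P$.

If $F\in\mathcal I(\mathcal U)$ is supported in $P^{-1}(L)$, write $F=Jf$ by (4). Cut $(\chi_0\circ P)f$ into finitely many pieces and translate each into $C$. This does not change its orbital integral. So the Fréchet space of these $F$ is the image under $J$ of a closed subspace of $C_C^\infty(\mathfrak q)$. ∎

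From now on, $\chi$ denotes a compactly supported smooth function of $P$, equal to $1$ near $\mathcal N$. Put $\omega=\chi-\chi(2\,\cdot)$, so that
$$\chi=\sum_{j\ge0}\omega(2^j\cdot)\quad\text{outside }\mathcal N.$$

**Lemma 6.3.** *Suppose that $\mathfrak c=0$ and that $\mathcal I(\mathfrak q\setminus\mathcal N)$ is closed in $\mathcal M(\mathfrak q\setminus\mathcal N)$. Let $F\in\mathcal I(\mathfrak q\setminus\mathcal N)$.*

(i) *If $F_r=O(r^n)$ in $\mathcal M(\mathfrak q\setminus\mathcal N)$ for all $n$, then $\chi F\in J(C_c^\infty(\mathfrak q))$.*

(ii) *If $F\in\mathcal M(\mathfrak q)$ and $\pi_\lambda F\in\mathcal G_\lambda$ for all $\lambda$, then $F\in\mathcal I(\mathfrak q)$.*

*Proof.* (i) By Lemma 6.2, $\omega F_{2^{-j}}=Jf_j$, where the $f_j$ have a common compact support and decrease rapidly for the weights $2^j$. The series $f=\sum_j2^{j\beta}f_j(2^j\cdot)$ converges in $C_c^\infty(\mathfrak q)$, and $Jf=\chi F$.

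(ii) Subtract an orbital integral with the same expansion, using Lemma 6.1, and apply (i). ∎

**Lemma 6.4.** *Suppose that $\mathcal I(\mathfrak s)$ is closed in $\mathcal M(\mathfrak s)$. Then $F\in\mathcal M(\mathfrak q)$ lies in $\mathcal I(\mathfrak q)$ if and only if $F(z+\cdot)\in\mathcal I(\mathfrak s)$ for every $z\in\mathfrak c$.*

*Proof.* Necessity is clear. For sufficiency, we may multiply $F$ by a compactly supported function of $P$. The map $z\mapsto F(z+\cdot)$ is then smooth and compactly supported, with values in $\mathcal I(\mathfrak s)$. Expand it in a Fourier series on a large cube. Lift the rapidly decreasing coefficients by Lemma 6.2, sum the lifted series, and multiply by a cutoff in $z$. ∎

**Proposition 6.5.** *The space $\mathcal I(\mathcal U)$ is closed in $\mathcal M(\mathcal U)$.*

*Proof.* We use induction on $\dim\mathfrak q$, the case $\mathfrak q=0$ being trivial. Let $F$ be in the closure. Near a noncentral semisimple point, $F$ is an orbital integral by Proposition 5.1 and the induction hypothesis.

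At a central point, a cutoff reduces us to $\mathcal U=\mathfrak q$. If $\mathfrak c\ne0$, apply Lemma 6.4. If $\mathfrak c=0$, we have just shown that $\mathcal I(\mathfrak q\setminus\mathcal N)$ is closed and contains $F$. Each $\pi_\lambda F$ lies in $\mathcal G_\lambda$, because $\pi_\lambda$ is continuous and $\mathcal G_\lambda$ is finite dimensional. Lemma 6.3(ii) applies. ∎

In particular, $J$ maps $\mathcal S(\mathfrak q)$ continuously into $\mathcal I(\mathfrak q)$. When $\mathfrak c=0$, we also get $\mathcal G\subset\mathcal I(\mathfrak q)$. By the closed graph theorem, the map $\varphi\mapsto\varphi F$ from $C^\infty(\mathcal U)^H$ to $\mathcal I(\mathcal U)$ is continuous for each $F\in\mathcal I(\mathcal U)$.

## 7. Proof of Theorem 2.1

Form the module $\mathcal G$ for $\mathfrak s$. Choose elements $\Gamma_1,\dots,\Gamma_k$ of the spaces $\mathcal G_\lambda$ that give a basis of $\mathcal G/\mathcal P_{\ge1}\mathcal G$. Regard them as functions on $\mathfrak q$ that do not depend on the component in $\mathfrak c$.

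**Proposition 7.1.** *Every $F\in\mathcal I(\mathfrak q)$ can be written $F=\sum_i\varphi_i\Gamma_i$ with $\varphi_i\in C^\infty(\mathfrak q)^H$. The numbers $\varphi_i(0)$ depend only on $F$, and do so continuously.*

We prove this by induction, together with the next lemma. Let $\mathcal A_a$ be the ring of germs of smooth invariant functions along the completely invariant neighbourhoods of $a$. It is local, with maximal ideal $\mathfrak m_a$. Let $\mathcal I_a$ be the corresponding module of germs of orbital integrals.

**Lemma 7.2.** *Suppose that Proposition 7.1 holds for $\mathfrak q^a$. Then the $B_i$ generate $\mathcal I_a$ over $\mathcal A_a$. If $\mathfrak c=0$, so do the $\Gamma_i$ attached to $\mathfrak q$.*

*Proof.* By Proposition 5.1 and the hypothesis, $\mathcal I_a$ is finitely generated. Moreover, every linear form $T$ on $\mathcal I_a/\mathfrak m_a\mathcal I_a$ is continuous on $\mathcal I(\mathfrak q)$. By Nakayama's lemma, it suffices to show that $T=0$ if it vanishes on the proposed generators.

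Suppose $T(B_i)=0$ for all $i$. By Lemma 3.1(ii), the tempered distribution $T\circ J$ vanishes on $\mathbb C[\mathfrak q]\gamma$. This space is dense in $\mathcal S(\mathfrak q)$, so $T=0$.

Now suppose that $\mathfrak c=0$ and that $T$ kills the $\Gamma_i$, hence all of $\mathcal G$. Put $v_i(r)=T((B_i)_r)$. By Proposition 4.1, $v_i(r)=O(r^n)$ for all $n$. By Lemma 3.1(ii), $EB_i=\sum_jq_{ij}B_j$ with $q_{ij}\in\mathcal P$. Therefore
$$rv_i'(r)=\sum_jq_{ij}(ra)\,v_j(r).$$
The coefficients are bounded on $(0,1]$, so Gronwall's inequality gives $|v(1)|\le r^{-C}|v(r)|$. Letting $r\to0$, we get $T(B_i)=0$ for all $i$, and again $T=0$. ∎

*Proof of Proposition 7.1.* Suppose first that $\mathfrak c=0$ and $\mathfrak q\neq0$. The expansion of $\varphi\Gamma_i$ is the product of $\Gamma_i$ with the Taylor series of $\varphi$. So the $\varphi_i(0)$ are the coordinates of the expansion of $F$ in $\mathcal G/\mathcal P_{\ge1}\mathcal G$. This proves the second assertion.

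By Borel's lemma, we can subtract from $F$ a combination of the $\Gamma_i$, with coefficients smooth in $P$, so that all $\pi_\lambda F$ vanish. Let $\mathcal U=\mathfrak q\setminus\mathcal N$. By induction, Lemma 7.2 and a partition of unity, the map
$$(C^\infty(\mathcal U)^H)^k\to\mathcal I(\mathcal U),\qquad(\varphi_i)\mapsto\sum\varphi_i\Gamma_i,$$
is surjective. This takes care of $(1-\chi)F$. It also gives $F_{2^{-j}}=\sum_i\varphi_{ij}\Gamma_i$ on $\mathcal U$, with $(\varphi_{ij})_j$ rapidly decreasing for the weights $2^j$. Thus
$$\chi F=\sum_i\sum_{j\ge0}(\omega\varphi_{ij})(2^j\cdot)\;\Gamma_i(2^j\cdot).\tag{5}$$
Each $\Gamma_i(2^j\cdot)$ stays in a fixed space $\mathcal G_\lambda$. It is therefore a combination of $\Gamma_1,\dots,\Gamma_k$ whose coefficients are invariant polynomials of bounded degree and of size $O(2^{Cj})$.

The support of $\omega$ lies in a closed semialgebraic set $Z\subset\mathcal U$ with $Z\subset H\cdot\operatorname{int}C_0$, for a compact semialgebraic $C_0\subset\mathcal U$. The function
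$$x\mapsto\inf\{\|h\|:h\in H,\ hx\in C_0\}$$
is semialgebraic and locally bounded on $Z$, so it has polynomial growth. By invariance, the derivatives of order $n$ of $(\omega\varphi_{ij})(2^j\cdot)$ on a fixed ball are bounded by $C2^{C'j}\|\varphi_{ij}\|_{C^n(C_0)}$. Hence the series of coefficients in (5) converge in $C^\infty(\mathfrak q)^H$. This proves the first assertion.

If $\mathfrak c\neq0$, use a partition of unity in $\mathfrak c$ and expand in Fourier series, as in Lemma 6.4. By induction, $(C^\infty(\mathfrak s)^H)^k\to\mathcal I(\mathfrak s)$ is surjective, so the Fourier coefficients lift to a rapidly decreasing family. The values $\varphi_i(0)$ are determined by $F|_{\mathfrak s}$. ∎

Lemma 7.2 now holds at every semisimple point. A partition of unity gives
$$\mathcal I(\mathcal U)=\sum_iC^\infty(\mathcal U)^HB_i.$$
If $F$ satisfies (I1), multiply its coefficients by an invariant cutoff that equals $1$ on its support and has support bounded modulo $H$. Together with (4), this proves Theorem 2.1.

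## 8. Proof of Theorem 2.3

Let $\hat f$ be the Fourier transform defined by $\kappa$. The next lemma holds for every pair. Its proof uses a commutator identity of Harish-Chandra.

**Lemma 8.1.** *If $f\in\mathcal S(\mathfrak q)$ and $Jf=0$, then $J\hat f=0$. The same holds for the inverse transform.*

*Proof.* Fix $x\in\mathfrak q_{\rm reg}$, and let $T$ be the tempered distribution $g\mapsto J\hat g(x)$. It is invariant and is an eigenvector of $\mathcal Z$. The eigenvalue of $\partial(\Phi)$ is nonzero.

By (3), $Y=(e_jT)_j$ is smooth on $\mathfrak q_{\rm reg}$. For $y$ in a bounded set and $\varepsilon$ small, (3) gives $|Y-Y(y)|\le|Y(y)|/2$ on the ball of radius $\varepsilon|\Phi(y)|$ about $y$. Testing against a bump function on this ball gives $|Y(y)|\le C|\Phi(y)|^{-M}$, where $M$ depends only on the order of $Y$. A distribution of finite order supported in $\{\Phi=0\}$ is killed by a power of $\Phi$. Hence $\varphi=\Phi^nT$ is a continuous invariant function for large $n$.

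Let $\Delta$ be the Laplacian of $\kappa$, with $\Delta T=\mu T$, and let $d=n\deg\Phi$. Since $(\operatorname{ad}\Delta)^d(\Phi^n)=2^dd!\,\partial(\Phi)^n$, we obtain
$$T=c\,(\Delta-\mu)^d\varphi$$
for a constant $c$. Put $g=(\Delta-\mu)^df$. Then $Jg=0$, and $\chi(\varepsilon\,\cdot)g\to g$ in $\mathcal S(\mathfrak q)$ as $\varepsilon\to0$. The invariant function $\chi(\varepsilon\,\cdot)\varphi$ is bounded, so its integral against $g$ is zero. Thus $T(f)=0$. The proof for the inverse transform is the same. ∎

Assume that $\mathfrak c=0$ and $\ell\ge2$. Let $\mathcal I'$ be the space of $F\in\mathcal M(\mathfrak q)$ that lie in $\mathcal I(\mathfrak q\setminus\mathcal N)$. It is closed, and stable under dilations and under $\mathcal R$. Put $\mathcal G'=\bigoplus_\lambda\pi_\lambda\mathcal I'$, a subspace of $\mathcal I'$. By Lemma 6.3(ii), $\mathcal I'/\mathcal I(\mathfrak q)$ embeds in $\prod_\lambda\mathcal G'_\lambda/\mathcal G_\lambda$.

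Let $\mathcal G^\sharp$ be the set of $\Gamma\in\mathcal G\otimes_{\mathcal P}\operatorname{Frac}\mathcal P$ such that $\mathcal P_{\ge n}\Gamma\subset\mathcal G$ for some $n$. Since $\ell\ge2$, it is contained in the double dual of $\mathcal G$, so it is finitely generated. Hence $\mathcal G^\sharp/\mathcal G$ is finite dimensional. It does not depend on $N$. By Lemma 5.2, Theorem 2.3 follows from the next statement.

**Proposition 8.2.** $\dim\mathcal G'/\mathcal G\le\dim\mathcal G^\sharp/\mathcal G$.

*Proof.* Let $u_i\in\mathcal Z$ satisfy $\widehat{u_if}=P_i\hat f$. Given $\Gamma\in\mathcal G'$, choose $n$ such that every $u_{i*}^n$ kills $\Gamma$. The function $u_{i*}^n(\chi\Gamma)$ vanishes near $\mathcal N$. By (4),
$$u_{i*}^n(\chi\Gamma)=Jg_i,\qquad g_i\in C_c^\infty(\mathfrak q).$$
Since the $u_i$ commute, $J(u_j^ng_i-u_i^ng_j)=0$. Lemma 8.1 gives $P_j^nJ\hat g_i=P_i^nJ\hat g_j$. There is thus a function $\Psi\in\mathcal I(\mathfrak q\setminus\mathcal N)$ with
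$$J\hat g_i=P_i^n\Psi,\qquad\Psi=\sum_iw_i\,J\hat g_i,\qquad w_i=\frac{P_i^n}{\sum_jP_j^{2n}}.$$
By Lemma 8.1, $\Psi$ is independent of $n$ and of the choice of the $g_i$. So it depends linearly on $\Gamma$.

The elements
$$\Psi_\lambda=P_i^{-n}\,\pi_{\lambda+n\deg P_i}(J\hat g_i)$$
are independent of $i$, and they are homogeneous elements of $\mathcal G^\sharp$. All but finitely many lie in $\mathcal G$. We obtain a linear map $\mathcal G'\to\mathcal G^\sharp/\mathcal G$ sending $\Gamma$ to $\sum_\lambda\Psi_\lambda$. We show that its kernel is contained in $\mathcal G$.

Suppose that all the $\Psi_\lambda$ lie in $\mathcal G$. By Lemma 6.1, they form the expansion of some $Jg$. Each function $P_i^n(\Psi-Jg)$ then has expansion zero. Thus $P_i^n\,(\Psi-Jg)_r=O(r^k)$ for every $k$. Multiplying by $w_i$ and summing, we see that Lemma 6.3(i) applies to $\Psi-Jg$. Hence $\chi\Psi$ is an orbital integral. Also, $(1-\chi)\Psi$ is the orbital integral of the Schwartz function $(1-\chi)\sum w_i\hat g_i$. So $\Psi=J\hat f$ for some $f\in\mathcal S(\mathfrak q)$.

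Lemma 8.1 now gives $Jg_i=u_{i*}^nJf$. Thus $\Theta=\chi\Gamma-Jf$ is killed by every $u_{i*}^n$. By (2), it is killed by a nonzero polynomial in $E$. For regular $x$, the function $r\mapsto\Theta(rx)$ is therefore a finite combination of terms $r^\lambda(\log r)^k$.

This function decreases rapidly as $r\to\infty$, because $f$ is a Schwartz function and $H\cdot x$ stays at a positive distance from $0$. Hence $\Theta=0$. So $\Gamma$ coincides with $Jf$ near $0$, and $\Gamma\in\mathcal G$. ∎

## 9. Proof of Theorem 2.2

**Lemma 9.1.** *Suppose that $\mathfrak c=0$ and $\ell=1$. An invariant function on $\mathfrak q_{\rm reg}$ is an orbital integral near $0$ if and only if it satisfies (I3) at $0$.*

*Proof.* We have $\mathcal P=\mathbb C[Q]$ and $\dim\mathfrak q\geq2$, and we may take $P=Q$. The sum $(Jf)^+(t)$ is the integral of $f$ over $Q^{-1}(t)$. These integrals are exactly the functions of the form $\varphi_0+\eta\varphi_1$ near $0$ that vanish where the quadric is empty. In indefinite signature this is the theorem of Méthée and Tengstrand ([Te], [Fa, Appendix]). In definite signature it follows from polar coordinates.

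By averaging, any such function comes from an $f$ invariant under $O(n_+)\times O(n_-)$. For this $f$ we have $(Jf)^-=0$.

Two orbits can occur for $t>0$ only if $Q=x^2-|y|^2$ with $x\in\mathbb R$. Write the part of $f$ that is odd in $x$ as $xg(x^2,y)$, with $g$ smooth. Then
$$(Jf)^-(t)=\int g(t+|y|^2,y)\,dy,$$
which is smooth up to $t=0$. Conversely, take $f=x\varphi(Q)b(y)$, where $\varphi$ and $b$ have compact support and $\int b=1$. Then $(Jf)^-=\varphi$ for $t>0$. Moreover, $(Jf)^+=0$, and $Jf=0$ for $t<0$. The case of two orbits for $t<0$ is symmetric. ∎

The necessity of (I1)–(I3) follows from Lemma 3.2, Proposition 5.1 and Lemma 9.1.

For the converse we use known results on the algebra of radial parts of an irreducible pair. It is simple if the pair is nice [LS]. In general, it is the spherical rational Cherednik algebra with parameters $(m_\alpha+m_{2\alpha})/2$ [BLNS], and this algebra is simple when the parameters are integers [BEG]. Consequently, if (S) holds and $\mathfrak s\neq0$, then $\mathcal R$ contains an infinite dimensional simple unital subalgebra. It therefore has no nonzero finite dimensional module. Note also that (S) passes to centralizers of semisimple elements.

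By Lemma 5.2 and (4), it suffices to prove that every $F\in\mathcal M(\mathcal U)$ satisfying (I3) lies in $\mathcal I(\mathcal U)$. We use induction on $\dim\mathfrak q$.

Near a noncentral semisimple point, the claim follows from Proposition 5.1. Indeed, semiregular points of a slice are semiregular in $\mathfrak q$ and have the same stabilizers.

At a central point, multiplication by a function of $P$ preserves the hypotheses and reduces us to $\mathcal U=\mathfrak q$. Lemma 6.4 then reduces us to $\mathfrak c=0$. The case $\ell=0$ is trivial, and the case $\ell=1$ is Lemma 9.1.

If $\ell\geq2$, the induction hypothesis gives $F\in\mathcal I'$. By Section 8, $\mathcal I'/\mathcal I(\mathfrak q)$ is a finite dimensional $\mathcal R$-module. It is therefore zero, and $F\in\mathcal I(\mathfrak q)$. ∎

## 10. Remarks

**Remark 10.1.** Proposition 7.1 is a real analogue of the Shalika germ expansion, which Rader and Rallis [RR] established for $p$-adic symmetric spaces. It is an exact identity, with smooth invariant coefficients in place of constants, and every choice of coefficients occurs. The values $\varphi_i(0)$ are invariant distributions supported in the nilpotent cone.

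**Remark 10.2.** In the group case, the operators $u_*$ have constant coefficients on Cartan subalgebras. The signatures at semiregular points are those of $\mathfrak{su}(2)$ and $\mathfrak{sl}(2,\mathbb R)$, and (I3) expresses Harish-Chandra's relations. Theorem 2.2 thus recovers the characterization of [Bo].

**Remark 10.3.** Hypothesis (S) was used only to exclude finite dimensional modules. The proof shows that Theorem 2.2 holds whenever the module $\mathcal G$ is reflexive for every $\mathfrak s^a$ of rank at least two. Whether this is true for all pairs remains open.

**Example 10.4.** Take the pair $(\mathfrak{sl}(3,\mathbb R),\mathfrak{so}(2,1))$ considered at the end of [BK], with $H$ connected. All multiplicities equal $1$, so (S) holds. The elements of $\mathfrak q$ are the traceless operators that are self-adjoint for a Lorentz form.

Over a characteristic polynomial with real roots $\lambda_1>\lambda_2>\lambda_3$ there are three orbits, according to which eigenvector is timelike. Over one with a pair of nonreal roots there is a single orbit. An invariant function is thus given by four functions $F_1,F_2,F_3$ and $F_0$.

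Near the wall $\lambda_1=\lambda_2$, fix $\lambda_3$ and put $t=(\lambda_1-\lambda_2)^2$. Condition (I3) says that $F_3$ and $F_1-F_2$ are smooth for $t\ge0$, and that
$$\varphi_0(t)+\varphi_1(t)\log|t|=\begin{cases}F_1+F_2&(t>0),\\F_0&(t<0),\end{cases}$$
for some smooth $\varphi_0,\varphi_1$. The conditions at the other wall are analogous. Together with (I1) and (I2), they characterize orbital integrals, and no further relation is needed at the origin.

## References

[BEG] Y. Berest, P. Etingof, V. Ginzburg, *Cherednik algebras and differential operators on quasi-invariants*, Duke Math. J. 118 (2003).

[BK] A. Bouaziz, N. Kamoun, *Sur les champs de vecteurs invariants sur l'espace tangent d'un espace symétrique réductif*, arXiv:1308.5108.

[BLNS] G. Bellamy, T. Levasseur, T. Nevins, J. T. Stafford, *Quantum Hamiltonian reduction for polar representations*, arXiv, 2021.

[Bo] A. Bouaziz, *Intégrales orbitales sur les algèbres de Lie réductives*, Invent. Math. 115 (1994).

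[CM] W. Casselman, D. Miličić, *Asymptotic behavior of matrix coefficients of admissible representations*, Duke Math. J. 49 (1982).

[Fa] J. Faraut, *Distributions sphériques sur les espaces hyperboliques*, J. Math. Pures Appl. 58 (1979).

[Ha] P. Harinck, *Fonctions orbitales sur $G_{\mathbb C}/G_{\mathbb R}$. Formule d'inversion des intégrales orbitales et formule de Plancherel*, J. Funct. Anal. 153 (1998).

[HC] Harish-Chandra, *Some results on an invariant integral on a semisimple Lie algebra*, Ann. of Math. 80 (1964).

[HJ] P. Harinck, N. Jacquet, *Distributions propres invariantes sur la paire symétrique $(\mathfrak{gl}(4,\mathbb R),\mathfrak{gl}(2,\mathbb R)\times\mathfrak{gl}(2,\mathbb R))$*, J. Funct. Anal. 261 (2011).

[KR] B. Kostant, S. Rallis, *Orbits and representations associated with symmetric spaces*, Amer. J. Math. 93 (1971).

[LS] T. Levasseur, J. T. Stafford, *Invariant differential operators on the tangent space of some symmetric spaces*, Ann. Inst. Fourier 49 (1999).

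[Lu1] D. Luna, *Slices étales*, Mém. Soc. Math. France 33 (1973).

[Lu2] D. Luna, *Adhérences d'orbite et invariants*, Invent. Math. 29 (1975).

[Lu3] D. Luna, *Sur certaines opérations différentiables des groupes de Lie*, Amer. J. Math. 97 (1975).

[LXY] Y. Li, J. Xiao, J. Yu, *Regularity and the Gelfand property for complex symmetric pairs*, arXiv:2608.18928.

[MV] R. Meise, D. Vogt, *Introduction to Functional Analysis*, Oxford University Press, 1997.

[Or] J. Orloff, *Orbital integrals on symmetric spaces*, Lecture Notes in Math. 1243, Springer, 1987.

[RR] C. Rader, S. Rallis, *Spherical characters on $p$-adic symmetric spaces*, Amer. J. Math. 118 (1996).

[Se] J. Sekiguchi, *Invariant spherical hyperfunctions on the tangent space of a symmetric space*, Adv. Stud. Pure Math. 6 (1985).

[Te] A. Tengstrand, *Distributions invariant under an orthogonal group of arbitrary signature*, Math. Scand. 8 (1960).

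[X] H. Xue, *On the global Gan–Gross–Prasad conjecture for unitary groups: approximating smooth transfer of Jacquet–Rallis*, J. reine angew. Math. 756 (2019).
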